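# Optimal Stabilization Rates for Discrete-Time Quantum Feedback via the QR Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a finite-dimensional quantum system can be driven into a target subspace by a fixed, repeated measurement and unitary feedback that keeps the target invariant. Bolognani and Ticozzi characterized when such stabilization is possible. We prove that, for every measurement and every target, the best exponential rate over all feedback laws, with arbitrary memory, is an explicit max–min of diagonal entries of QR factors. A design algorithm returns finite-state controllers that approach this rate. We also give a memoryless design with a closed-form rate guarantee, and show that memory can be necessary. In a two-qubit example, one bit of memory attains the optimum and no memoryless law does.

**Index Terms:** Quantum control, QR decomposition, convergence rate, finite-state controllers.

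## I. Introduction

Quantum information processing requires registers to be initialized in pure states or code subspaces, starting from states that are poorly known. Initialization competes with decoherence, so its speed matters as much as its feasibility. This paper finds the best possible speed in a basic control architecture, where a given measurement is repeated and each outcome is followed by a unitary correction [1], [2].

Building on the continuous-time theory of attractive subspaces [3], Bolognani and Ticozzi [1] solved the feasibility problem for this architecture. A subspace can be made globally asymptotically stable if and only if a certain block of the canonical QR factors is nonzero for some outcome. Their algorithm builds a stabilizing memoryless law, with no guarantee on its rate. Later work gave sufficient conditions for finite-time preparation [4], analyzed the convergence speed of a given evolution [5], [6], and obtained exponential feedback stabilization of minimal invariant subspaces of quantum trajectories [7]. To our knowledge, the best rate for a general measurement and target has not been determined.

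The closest optimality results concern purification, where no invariant target is prescribed. Optimal protocols are known for a continuously monitored qubit [8], [9], and bounds are known in higher dimension [10], [11]. Some of these bounds use the root of the determinant, as in [12]. Minors of order two bound the purification rate of uncontrolled trajectories [13]. The determinant appears below as one member of a family of lower bounds, and we prove that the best member of the family is exact.

Sections II and III introduce the feedback laws and their rates. Section IV associates positive semidefinite matrices $E_k$ with the measurement and the target, and proves that no law converges faster than

$$
\lambda^\star=\max_{\theta}\ \min_{W}\ \sum_k\prod_i\big|R_{ii}(E_k^{1/2}W)\big|^{2\theta_i}.
$$

Here $\theta$ ranges over nonincreasing probability vectors, $W$ ranges over unitary matrices, and $R(\cdot)$ is the triangular QR factor.

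Section V derives a matrix inequality that reverses the key step of this bound, up to an arbitrarily small loss. Section VI uses it to prove the main result, Theorem 3: the optimal rate equals $\lambda^\star$. That section also treats memoryless laws and recovers the criterion of [1] as the condition $\lambda^\star<1$. Section VII solves the example of [1] exactly.

The design borrows the idea of answering the current weight vector from Blackwell's approachability theory [14], and the use of Hoeffding's lemma from exponential weighting [15]. Its Lyapunov function is a Schatten quasi-norm, which is related to the Rényi costs studied for qubit purification in [16]. The standard facts we use, labeled (F1)–(F5), are stated in the Appendix.

## II. Discrete-time quantum dynamics with feedback

Let $\mathcal H_I$ be a finite-dimensional Hilbert space. A generalized measurement is given by operators $M_1,\dots,M_K$ with $\sum_kM_k^\dagger M_k=I$. We write $\|\cdot\|$ for the operator norm, and $\mu_1(X)\ge\mu_2(X)\ge\cdots$ for the eigenvalues of a Hermitian matrix $X$.

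A *record* is a word $w=(k_1,\dots,k_t)$ of outcomes, with length $|w|=t$. A *feedback law* assigns to each nonempty record a unitary $U_w$, which is applied after the last outcome. The state averaged over the records is

$$
\rho(t)=\sum_{|w|=t}N_w\rho(0)N_w^\dagger,\qquad N_\emptyset=I,\quad N_{wk}=U_{wk}M_kN_w. \tag{1}
$$

A law is *finite-state* if it is generated by a register $x$ with finitely many values and a fixed initial value. On outcome $k$, it applies a unitary $U_{x,k}$ and moves to a value $x^+$ determined by $x$ and $k$. The system and the register then evolve under a time-invariant quantum channel. A law is *memoryless* if the register has a single value. This is the class considered in [1].

## III. Quantum subspaces, invariance and convergence rates

Fix a decomposition $\mathcal H_I=\mathcal H_S\oplus\mathcal H_R$, where the target $\mathcal H_S$ has dimension $m\ge1$ and the remainder $\mathcal H_R$ has dimension $r\ge1$. Let $\Pi_S,\Pi_R$ be the projections. As in [1], operators are partitioned as

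$$
X=\begin{bmatrix}X_S&X_P\\X_Q&X_R\end{bmatrix}.
$$

**Definition 1 (Invariance).** A law is *admissible* if $\rho(t)$ is supported on $\mathcal H_S$ for all $t$ whenever $\rho(0)$ is.

The terms in (1) are positive semidefinite, so admissibility means that $N_{w,Q}=0$ for every record $w$.

**Definition 2 (Rate).** The *error probability* of an admissible law is $p(t)=\max_{\rho(0)}\operatorname{Tr}(\Pi_R\rho(t))$. Its *rate* is $\limsup_{t\to\infty}p(t)^{1/t}$. The target is *globally asymptotically stable* (GAS) if $p(t)\to0$.

A smaller rate means faster convergence. For an admissible law, set

$$
\tau_w=N_{w,R}N_{w,R}^\dagger,\qquad J(t)=\sum_{|w|=t}\|\tau_w\|.
$$

Since $\operatorname{Tr}(\Pi_R\rho(t))=\sum_{|w|=t}\operatorname{Tr}(N_{w,R}\,\rho_R(0)N_{w,R}^\dagger)$, we have

$$
\mu_r(\rho_R(0))\,J(t)\le\operatorname{Tr}(\Pi_R\rho(t))\le J(t),\qquad J(t)/r\le p(t)\le J(t). \tag{2}
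$$

Every state satisfies $\|\rho_P\|^2\le\|\rho_R\|$. Together with (2), this shows that our notion of GAS agrees with that of [1].

For an admissible memoryless law, $\rho_R$ evolves under the map

$$
\mathcal T_R[X]=\sum_k(U_kM_k)_R\,X\,(U_kM_k)_R^\dagger,
$$

and the rate is the spectral radius of $\mathcal T_R$. These laws form a compact set, on which the spectral radius is continuous. Their rates therefore have a minimum, which we call $\lambda_{\rm ml}$.

## IV. Analysis results

This section derives a lower bound that holds for all admissible laws. We first isolate the part of the measurement that feedback cannot alter.

### A. Reduced effects

By [1, Theorem 3], each $M_k$ has a *canonical* decomposition $M_k=Q_kR_k$, with $Q_k$ unitary and

$$
(R_k)_{ij}=0\quad\text{whenever } i \text{ exceeds the rank of the first } j \text{ columns of } M_k. \tag{3}
$$

Write $A_k=R_{k,R}$. We call an outcome *regular* if $M_k$ is injective on $\mathcal H_S$, that is, if $R_{k,S}$ is invertible. Let $\mathcal K$ be the set of regular outcomes, and define

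$$
E_k=A_k^\dagger A_k\quad(k\in\mathcal K),\qquad \bar E=\sum_{k\in\mathcal K}E_k .
$$

The *reduced effect* $E_k$ is the Schur complement of the $S$ block in $M_k^\dagger M_k$. As an operator on $\mathcal H_R$, it does not depend on the bases chosen. The completeness relation gives

$$
I-\bar E=\sum_kR_{k,P}^\dagger R_{k,P}+\sum_{k\notin\mathcal K}A_k^\dagger A_k\ \ge0. \tag{4}
$$

**Lemma 1.** Consider an admissible law, a record $w$ of regular outcomes, and $k\in\mathcal K$. Then $N_{wk,R}=VA_kN_{w,R}$ for some unitary $V$ on $\mathcal H_R$.

*Proof.* We show at the same time, by induction, that $N_w\mathcal H_S=\mathcal H_S$ for such records. This holds for the empty record. If it holds for $w$, then

$$
N_{wk}\mathcal H_S=U_{wk}Q_kR_k\mathcal H_S=U_{wk}Q_k\mathcal H_S .
$$

This space has dimension $m$ and lies in $\mathcal H_S$, so it equals $\mathcal H_S$. The unitary $U_{wk}Q_k$ is therefore block diagonal. Call its $R$ block $V$. The claim follows by multiplying block triangular matrices. ∎

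Conversely, the control $(I\oplus V)Q_k^\dagger$ preserves the target and produces the $R$ block $VA_k$, for any unitary $V$.

### B. A lower bound on the rate

Let $\Theta$ be the set of probability vectors with $\theta_1\ge\dots\ge\theta_r$, and put $\theta_{r+1}=0$. For an $r\times r$ matrix $G\ge0$, let $\Delta_j(G)$ be its leading principal minor of order $j$. With the convention $0^0=1$, set

$$
\Delta_\theta(G)=\prod_{j=1}^r\Delta_j(G)^{\theta_j-\theta_{j+1}}.
$$

This is the generalized power function of [17]. If $G=R^\dagger R$ with $R$ upper triangular, then $\Delta_\theta(G)=\prod_i|R_{ii}|^{2\theta_i}$. Define

$$
\varphi(\theta)=\min_{W\in\mathcal U(r)}\sum_{k\in\mathcal K}\Delta_\theta(W^\dagger E_kW),\qquad
\lambda^\star=\sup_{\theta\in\Theta}\varphi(\theta), \tag{5}
$$

where an empty sum is zero. Lemma 2 will show that the supremum is attained.

**Theorem 1.** For every admissible law, every initial state and every $t\ge1$,

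$$
\operatorname{Tr}(\Pi_R\rho(t))\ge\mu_r(\rho_R(0))\,(\lambda^\star)^t .
$$

In particular, $p(t)\ge(\lambda^\star)^t/r$.

*Proof.* Fix $\theta\in\Theta$. For $X\ge0$, let

$$
g(X)=\prod_j\big(\mu_1(X)\cdots\mu_j(X)\big)^{\theta_j-\theta_{j+1}}=\prod_i\mu_i(X)^{\theta_i}\le\|X\|.
$$

Let $w$ be a record of regular outcomes. Write $\tau_w=WDW^\dagger$, with $W$ unitary and $D=\operatorname{diag}(d_1,\dots,d_r)$ nonincreasing. By Lemma 1, for $k\in\mathcal K$ the matrix $\tau_{wk}$ has the eigenvalues of $D^{1/2}W^\dagger E_kWD^{1/2}$. By (F2),

$$
\mu_1(\tau_{wk})\cdots\mu_j(\tau_{wk})\ge d_1\cdots d_j\,\Delta_j(W^\dagger E_kW).
$$

Raise this to the nonnegative power $\theta_j-\theta_{j+1}$, multiply over $j$, and sum over $k$. Since $W$ does not depend on $k$, we obtain

$$
\sum_{k\in\mathcal K}g(\tau_{wk})\ge g(\tau_w)\sum_{k\in\mathcal K}\Delta_\theta(W^\dagger E_kW)\ge\varphi(\theta)\,g(\tau_w).
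$$

As $g(\tau_\emptyset)=1$, induction gives $J(t)\ge\varphi(\theta)^t$. Take the supremum over $\theta$ and apply (2). ∎

The bound holds for each law and each initial state. It therefore covers laws tailored to a known initial state and, by averaging, random mixtures of admissible laws.

## V. A matrix inequality for the QR diagonal

### A. Reversing the interlacing bound

The interlacing inequality used above is nearly tight when $d_j\gg d_{j+1}$, but it can be loose when $d_j$ and $d_{j+1}$ are comparable. We therefore let $\theta$ depend on $D$, so that the weight $\theta_j-\theta_{j+1}$ is small in the second case. These weights come from the function

$$
f_\eta(X)=(\operatorname{Tr}X^\eta)^{1/\eta},\qquad X\ge0,\quad \eta>0.
$$

**Theorem 2.** Let $aI\le G\le bI$ with $a>0$, and put $\kappa=b/a$. Let $D=\operatorname{diag}(d_1,\dots,d_r)$ with $d_1\ge\dots\ge d_r>0$, and put $\theta_i=d_i^\eta/\sum_jd_j^\eta$. Then

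$$
f_\eta(D^{1/2}GD^{1/2})\le e^{\eta(2+\ln^2\kappa)}\,\Delta_\theta(G)\,f_\eta(D). \tag{6}
$$

*Proof.* Let $\nu_i=\mu_i(D^{1/2}GD^{1/2})$ and $y_i=\ln(\nu_i/d_i)$. By (F1), $y_i\in[\ln a,\ln b]$. Hoeffding's lemma (F3) gives

$$
\ln\frac{f_\eta(D^{1/2}GD^{1/2})}{f_\eta(D)}=\frac1\eta\ln\sum_i\theta_ie^{\eta y_i}\le\sum_i\theta_iy_i+\frac\eta8\ln^2\kappa . \tag{7}
$$

We next bound the partial sums of the $y_i$. Fix $j<r$ and let $D_j=\operatorname{diag}(d_1,\dots,d_j,0,\dots,0)$. Since $D\le D_j+d_{j+1}I$,

$$
G^{1/2}DG^{1/2}\le G^{1/2}D_jG^{1/2}+b\,d_{j+1}I .
$$

The left side has eigenvalues $\nu_i$. The $j$ largest eigenvalues $\xi_1\ge\dots\ge\xi_j$ of $G^{1/2}D_jG^{1/2}$ are those of the leading $j\times j$ block of $D^{1/2}GD^{1/2}$. Hence $\xi_i\ge a\,d_i$ and $\xi_1\cdots\xi_j=d_1\cdots d_j\,\Delta_j(G)$. By (F1), for $i\le j$,

$$
\nu_i\le\xi_i+b\,d_{j+1}\le\xi_i\,(1+\kappa\,d_{j+1}/d_i).
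$$

With $s_i=-\ln d_i$ and $h(s)=\ln(1+\kappa e^{-s})$, this yields

$$
\sum_{i\le j}y_i\le\ln\Delta_j(G)+\sum_{i\le j}h(s_{j+1}-s_i).
$$

For $j=r$ we have $\sum_iy_i=\ln\Delta_r(G)$ exactly. Summation by parts now gives

$$
\sum_i\theta_iy_i\le\ln\Delta_\theta(G)+\sum_{j<r}\sum_{i\le j}(\theta_j-\theta_{j+1})\,h(s_{j+1}-s_i). \tag{8}
$$

For $i\le j<r$,

$$
\theta_j-\theta_{j+1}=\theta_j\big(1-e^{-\eta(s_{j+1}-s_j)}\big)\le\eta\,\theta_i\,(s_{j+1}-s_j).
$$

The double sum in (8) is thus at most

$$
\eta\sum_i\theta_i\sum_{j=i}^{r-1}(s_{j+1}-s_j)\,h(s_{j+1}-s_i)\le\eta\int_0^\infty h(s)\,ds,
$$

because each inner sum is a right-endpoint Riemann sum of the positive decreasing function $h$.

Finally, $h(s)\le\max\{\ln\kappa-s,0\}+e^{-|s-\ln\kappa|}$, so the integral is at most $\frac12\ln^2\kappa+2$. Combining this with (7) and (8) proves (6). ∎

### B. Singular effects

Theorem 2 requires $G>0$, whereas the $E_k$ may be singular. For $\varepsilon\ge0$, define $\varphi_\varepsilon$ and $\lambda_\varepsilon$ by (5), with each $E_k$ replaced by $E_k+\varepsilon I$.

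**Lemma 2.** As $\varepsilon\downarrow0$, $\lambda_\varepsilon$ decreases to $\lambda^\star$. The supremum in (5) is attained.

*Proof.* For $\varepsilon>0$ all the minors are positive. The sum in (5) is then jointly continuous in $(\theta,W)$, so $\varphi_\varepsilon$ is continuous on the compact set $\Theta$.

For fixed $(\theta,W)$, the sum decreases to its value at $\varepsilon=0$ as $\varepsilon\downarrow0$. Exchanging the infima over $W$ and $\varepsilon$ gives $\varphi_\varepsilon(\theta)\downarrow\varphi(\theta)$.

Let $\bar\lambda=\lim_{\varepsilon\downarrow0}\lambda_\varepsilon\ge\lambda^\star$. The sets $\{\theta:\varphi_\varepsilon(\theta)\ge\bar\lambda\}$, $\varepsilon>0$, are nonempty, compact and nested. At a common point $\theta$ we have $\lambda^\star\ge\varphi(\theta)\ge\bar\lambda\ge\lambda^\star$. ∎

### C. Evaluating the formula

Set $F_j(W)=\sum_{k\in\mathcal K}\Delta_j(W^\dagger E_kW)^{1/j}$. Note that $\min_WF_1(W)=\mu_r(\bar E)$, and that $F_r$ does not depend on $W$.

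**Proposition 1.** We have

$$
\max_j\min_WF_j(W)\le\lambda^\star\le\min_W\max_jF_j(W). \tag{9}
$$

If $r\le2$, then

$$
\lambda^\star=\max\Big\{\mu_r(\bar E),\ \sum_{k\in\mathcal K}(\det E_k)^{1/r}\Big\}. \tag{10}
$$

*Proof.* For the lower bound, take $\theta$ uniform on the first $j$ indices. For the upper bound, note that the numbers $\alpha_j=j(\theta_j-\theta_{j+1})$ form a probability vector. By Hölder's inequality, the sum in (5) is at most $\prod_jF_j(W)^{\alpha_j}\le\max_jF_j(W)$. For $r\le2$, a minimizer of $F_1$ makes the two bounds coincide. ∎

In higher dimension the lower bound in (9) can be strict, so intermediate weights $\theta$ are needed. To build examples, observe that any $E_1,E_2\ge0$ with $\bar E\le I$ are the reduced effects of the measurement

$$
M_k=2^{-1/2}I\oplus E_k^{1/2}\quad(k=1,2),\qquad M_3=0\oplus(I-\bar E)^{1/2}.
$$

*Example 1.* Let $E_1=a\operatorname{diag}(1,q,1/q)$ and $E_2=a\operatorname{diag}(1,1/q,q)$, with $q>16$ and $0<a\le(q+1/q)^{-1}$. Then $\min F_1=F_3=2a$, and the last two coordinate vectors give $\min F_2\le2a$. The left side of (9) is therefore $2a$.

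Let $u,v$ be the first and last columns of $W$. The first two minors of $W^\dagger E_kW$ are $u^\dagger E_ku$ and $a^3v^\dagger E_k^{-1}v$. Hence

$$
\sum_k(\Delta_1\Delta_2)(W^\dagger E_kW)\ge a^3q\sum_{i\ne j}|u_i|^2|v_j|^2\ge a^3q/2 .
$$

The last step holds because orthogonality gives $|u_iv_i|\le\frac12\sum_j|u_jv_j|\le\frac12$, and so $\sum_i|u_iv_i|^2\le\frac12$. The cube root is subadditive, so

$$
\lambda^\star\ge\varphi(\tfrac23,\tfrac13,0)\ge a(q/2)^{1/3}>2a .
$$

## VI. Engineering optimal convergence via closed-loop control

### A. Optimal stabilization of a quantum subspace

The controller stores a rounded, normalized upper bound on $\tau_w$. It computes weights $\theta$ from this bound as in Theorem 2, and aligns the bound with a basis that is optimal for those weights.

The design has two parameters. The first is $\eta\in(0,1)$. The second is $\varepsilon\ge0$, chosen so that $E_k+\varepsilon I>0$ for all $k\in\mathcal K$. Let $\kappa$ be the largest condition number of these matrices, with $\kappa=1$ if $\mathcal K$ is empty. Let $K_0$ be the number of outcomes that are not regular, and set

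$$
L=\big\lceil\eta^{-2}\ln(r/\eta^2)\big\rceil,\qquad
\gamma=e^{\eta(4+\ln^2\kappa)}\lambda_\varepsilon+K_0\,e^{2\eta-1/(r\eta)} .
$$

**Theorem 3.** For every measurement and every target subspace, the minimum rate over all admissible feedback laws exists and equals $\lambda^\star$. Moreover, the algorithm below returns an admissible law with at most $(L+1)^{r-1}$ register values and

$$
p(t)\le J(t)\le r^{1/\eta}\gamma^t\qquad\text{for all }t\ge1. \tag{11}
$$

The parameters can be chosen so that $\gamma$ is arbitrarily close to $\lambda^\star$.

---

*Control design algorithm*

The register values are the integer vectors $x$ with $0=x_1\le\dots\le x_r\le L$. The initial value is $x=0$. For each $x$, let

$$
D_x=\operatorname{diag}(e^{-\eta x_1},\dots,e^{-\eta x_r}),\qquad
\theta_i(x)=\frac{e^{-\eta^2x_i}}{\sum_je^{-\eta^2x_j}} .
$$

Choose a minimizer $W_x$ in the definition of $\varphi_\varepsilon(\theta(x))$. Let $v_x\in\mathcal H_R$ be its first column, and put $\Gamma_x=W_xD_xW_x^\dagger$. For each pair $(x,k)$, proceed as follows.

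1. If $k\in\mathcal K$, set $Z=Q_k^\dagger$. Otherwise, choose a unitary $Z$ that maps $M_k(\mathcal H_S\oplus\mathbb Cv_x)$ into $\mathcal H_S$.
2. Set $B=(ZM_k)_R$, $Y_{x,k}=B\Gamma_xB^\dagger$ and $c_{x,k}=\|Y_{x,k}\|$.
3. If $c_{x,k}=0$, set $x^+=0$. Otherwise, let $x_i^+$ be the largest $l\in\{0,\dots,L\}$ with $\mu_i(Y_{x,k})\le c_{x,k}e^{-\eta l}$.
4. Choose a unitary $V$ such that $VY_{x,k}V^\dagger=W_{x^+}\operatorname{diag}\big(\mu_i(Y_{x,k})\big)W_{x^+}^\dagger$.
5. Return the control $U_{x,k}=(I\oplus V)Z$ and the next register value $x^+$.

---

*Proof.* Step 1 is possible, since $M_k\mathcal H_S$ has dimension at most $m-1$ when $k\notin\mathcal K$. Step 3 returns a register value, since the eigenvalues are ordered and the largest equals $c_{x,k}$. Each $U_{x,k}M_k$ has zero $Q$ block, so the law is admissible. Its $R$ block is $VB$, and steps 3 and 4 give

$$
(VB)\,\Gamma_x\,(VB)^\dagger\le c_{x,k}\,\Gamma_{x^+}. \tag{12}
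$$

We first bound the loss due to rounding. Write $Y=Y_{x,k}$ and $c=c_{x,k}$, and suppose that $c>0$. For each $i$, either $x_i^+=L$ or $ce^{-\eta x_i^+}\le e^\eta\mu_i(Y)$. Therefore

$$
c^\eta\operatorname{Tr}\Gamma_{x^+}^\eta\le e^{\eta^2}\operatorname{Tr}Y^\eta+re^{-\eta^2L}c^\eta\le(e^{\eta^2}+\eta^2)\operatorname{Tr}Y^\eta\le e^{2\eta^2}\operatorname{Tr}Y^\eta .
$$

It follows that

$$
c_{x,k}\,f_\eta(\Gamma_{x^+})\le e^{2\eta}f_\eta(Y_{x,k}), \tag{13}
$$

and this also holds when $c=0$.

Now let $k$ be regular. Then $B=A_k$, and $Y_{x,k}$ has the eigenvalues of $D_x^{1/2}W_x^\dagger E_kW_xD_x^{1/2}$. By (F1), replacing $E_k$ with $E_k+\varepsilon I$ can only increase them. Theorem 2 and the choice of $W_x$ give

$$
\sum_{k\in\mathcal K}f_\eta(Y_{x,k})\le e^{\eta(2+\ln^2\kappa)}\,\varphi_\varepsilon(\theta(x))\,f_\eta(\Gamma_x)\le e^{\eta(2+\ln^2\kappa)}\,\lambda_\varepsilon\,f_\eta(\Gamma_x). \tag{14}
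$$

If $k$ is not regular, then $Bv_x=0$ and $\|B\|\le1$. Let $D'$ be $D_x$ with its first entry replaced by zero. Then $Y_{x,k}=BW_xD'W_x^\dagger B^\dagger$, so $\mu_i(Y_{x,k})\le\mu_i(D')$ by (F1). Since $\theta_1(x)\ge1/r$,

$$
f_\eta(Y_{x,k})\le(1-\theta_1(x))^{1/\eta}f_\eta(\Gamma_x)\le e^{-1/(r\eta)}f_\eta(\Gamma_x). \tag{15}
$$

Combining (13)–(15), we obtain the Lyapunov inequality

$$
\sum_kc_{x,k}\,f_\eta(\Gamma_{x^+})\le\gamma\,f_\eta(\Gamma_x)\qquad\text{for every }x. \tag{16}
$$

Let $x(w)$ be the register value after the record $w$, and let $c_w$ be the product of the factors $c_{x,k}$ along it. We have $\tau_\emptyset=\Gamma_0=I$, so (12) gives $\tau_w\le c_w\Gamma_{x(w)}$ by induction. Using $\|\Gamma_x\|\le f_\eta(\Gamma_x)$ and iterating (16),

$$
J(t)\le\sum_{|w|=t}c_wf_\eta(\Gamma_{x(w)})\le\gamma^tf_\eta(I)=r^{1/\eta}\gamma^t .
$$

This proves (11). For fixed $\varepsilon>0$, $\gamma\to\lambda_\varepsilon$ as $\eta\to0$. By Lemma 2, $\gamma$ can be made arbitrarily close to $\lambda^\star$.

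It remains to attain $\lambda^\star$ with a single law. Choose designs with $J_j(t)\le a_j\gamma_j^t$, where $a_j\ge1$ and $\gamma_j\to\lambda^\star$. Run them in succession, each from its initial register value. Run the $j$th for $t_j\ge\max\{1,\,j\ln(a_1\cdots a_{j+1})\}$ steps. Every step preserves the target, so the resulting law is admissible. By submultiplicativity of the norm, its $J$ is at most the product of the bounds for the separate runs.

During run $j+1$ we have $t\ge t_j$. Hence $J(t)^{1/t}$ is at most $e^{1/j}$ times the geometric mean of the values $\gamma_i$ used in the first $t$ steps. That mean is bounded by the arithmetic mean, which tends to $\lambda^\star$. The rate is thus at most $\lambda^\star$, and Theorem 1 shows that no law does better. ∎

For invertible measurement operators, the bounds are also sharp at finite times, up to a subexponential factor.

**Corollary 1.** Suppose that all $M_k$ are invertible, that $r\ge2$, and that $t\ge\ln r$. Let $C=4+\ln^2\kappa$, with $\kappa$ computed at $\varepsilon=0$. Then

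$$
\frac{(\lambda^\star)^t}{r}\le\inf_{\text{admissible laws}}p(t)\le(\lambda^\star)^t\,e^{2\sqrt{Ct\ln r}} .
$$

*Proof.* Here $K_0=0$ and every $E_k$ is positive definite. Use Theorem 1, and use (11) with $\varepsilon=0$ and $\eta=\sqrt{\ln r/(Ct)}\le\frac12$. ∎

### B. Memoryless stabilization

The algorithm of [1] starts from the controls $Q_k^\dagger$ and corrects them iteratively. In a suitable basis, no correction is needed and the rate can be bounded explicitly.

**Theorem 4.** There is an orthonormal basis of $\mathcal H_R$ such that the law $U_k=Q_k^\dagger$, computed from the canonical decompositions in that basis, has rate at most $(\det\bar E)^{1/r}$. If $\bar E$ is singular, this law satisfies $p(r)=0$.

*Proof.* In any basis, the closed-loop operators are the triangular matrices $R_k$, so the law is admissible. The map $\mathcal T_R$ has the triangular matrix $\sum_kA_k\otimes\overline{A_k}$. By the Cauchy–Schwarz inequality, its spectral radius is

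$$
\max_i\sum_k|(A_k)_{ii}|^2. \tag{17}
$$

By (3), $A_k$ has zero diagonal when $k\notin\mathcal K$.

Suppose that $\bar E>0$, and put $\delta=(\det\bar E)^{1/r}$. By (F4), there is a basis in which $\bar E=H^\dagger H$, with $H$ upper triangular and all its diagonal entries equal to $\sqrt\delta$. Let $u$ be the $i$th column of $\sqrt\delta H^{-1}$. Then $u_i=1$ and $u_j=0$ for $j>i$, so $(A_ku)_i=(A_k)_{ii}$. Hence

$$
\sum_{k\in\mathcal K}|(A_k)_{ii}|^2\le\sum_{k\in\mathcal K}\|A_ku\|^2=u^\dagger\bar Eu=\delta .
$$

If $\bar E$ is singular, take the first basis vector $v$ of $\mathcal H_R$ in its kernel. For every regular $k$ we have $A_kv=0$, and so $M_kv\in M_k\mathcal H_S$. The first $m+1$ columns of every $M_k$ are then linearly dependent. By (3), all the $A_k$ are strictly upper triangular, so any product of $r$ of them vanishes. ∎

**Corollary 2.** We have

$$
\mu_r(\bar E)\le\lambda^\star\le\lambda_{\rm ml}\le(\det\bar E)^{1/r}\le(\lambda^\star)^{1/r}. \tag{18}
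$$

Some admissible law makes the target GAS if and only if $\lambda^\star<1$, which holds if and only if some $R_{k,P}$ is nonzero. Some admissible law has $p(t)=0$ at a finite time if and only if $\bar E$ is singular. In both cases a memoryless law suffices.

*Proof.* The chain (18) follows from (9), Theorems 1 and 4, and the inequality $\det\bar E\le\mu_r(\bar E)$, which holds because $\bar E\le I$. Thus $\lambda^\star<1$ exactly when $\bar E\ne I$, and $\lambda^\star=0$ exactly when $\bar E$ is singular. Theorem 1 gives necessity of these conditions for the two tasks, and Theorem 4 gives sufficiency.

To relate $\bar E\neq I$ to the blocks $R_{k,P}$, by (4) it suffices to show that $A_k\ne0$ implies $R_{k,P}\ne0$ when $k\notin\mathcal K$. By (3), the nonzero rows of $R_k$ are exactly its first $\operatorname{rank}M_k$ rows. If $A_k\ne0$, row $m$ is therefore nonzero. Its first $m$ entries vanish, again by (3), so $R_{k,P}\ne0$. ∎

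This recovers the criterion of [1] and extends it to laws with memory. Memory thus leaves the stabilizable subspaces unchanged. It can, however, improve the rate by an arbitrarily large factor.

*Example 2.* Let $E_1=\operatorname{diag}(s^4,s^2)$ and $E_2=\operatorname{diag}(0,1-s^2)$, with $0<s<1$. By (10), $\lambda^\star=s^3$. We claim that $\lambda_{\rm ml}\ge s^2/3$.

Suppose that a memoryless law has rate smaller than $\lambda$. Normalizing $\sum_{t\ge0}\lambda^{-t}\mathcal T_R^t[I]$ gives a matrix $\tau>0$ of unit trace with $\mathcal T_R[\tau]\le\lambda\tau$. Taking traces and using Lemma 1, we get $\tau_{22}\le\operatorname{Tr}(\bar E\tau)\le\lambda$. The contribution $\sigma$ of outcome 1 to $\mathcal T_R[\tau]$ then satisfies

$$
\operatorname{Tr}\sigma\le s^4+s^2\lambda,\qquad \det\sigma=s^6\det\tau\ge s^6\mu_2(\tau)/2 .
$$

Since $\lambda\mu_2(\tau)\ge\mu_2(\sigma)\ge\det\sigma/\operatorname{Tr}\sigma$, it follows that $2\lambda(s^2+\lambda)\ge s^4$. This forces $\lambda>s^2/3$. Hence $\lambda_{\rm ml}/\lambda^\star\to\infty$ as $s\to0$.

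## VII. A toy problem

We revisit the two-qubit example of [1]. Let $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$. The target is spanned by $|\Phi^+\rangle$. With $\sigma_+=|0\rangle\langle1|$, the measurement is

$$
M_1=\tfrac12\,\sigma_+\otimes I,\qquad M_2=\tfrac12\,I\otimes\sigma_+,\qquad M_3=(I-M_1^\dagger M_1-M_2^\dagger M_2)^{1/2}.
$$

All three outcomes are regular. In the basis $|\Phi^-\rangle,|01\rangle,|10\rangle$ of $\mathcal H_R$, the Schur complements are

$$
E_1=\operatorname{diag}(0,0,\tfrac14),\qquad E_2=\operatorname{diag}(0,\tfrac14,0),\qquad E_3=\operatorname{diag}(\tfrac23,\tfrac34,\tfrac34).
$$

At $W=I$ we find $F_1=2/3$, $F_2=2^{-1/2}$ and $F_3=(3/8)^{1/3}$. The last value is the largest and does not depend on $W$. By (9),

$$
\lambda^\star=(3/8)^{1/3}\approx0.721 .
$$

The law designed in [1] for this example is $U_k=Q_k^\dagger$ in the Bell basis. By (17), its rate is $3/4$.

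*One bit of memory attains $\lambda^\star$.* Feedback can realize any $R$ blocks $B_k$ with $B_k^\dagger B_k=E_k$. Let the bit record whether outcome 1 or 2 has already occurred. Before that happens, use

$$
B_1=\tfrac12|\Phi^-\rangle\langle10|,\qquad B_2=\tfrac12|\Phi^-\rangle\langle01|,\qquad B_3=PE_3^{1/2},
$$

where $P$ permutes the three basis vectors cyclically. Afterwards, use the blocks $E_k^{1/2}$.

Once the bit is set, $\tau_w$ is proportional to $|\Phi^-\rangle\langle\Phi^-|$. Outcomes 1 and 2 annihilate it, and outcome 3 multiplies it by $2/3$. Since $B_3^3=\sqrt{3/8}\,I$ and $2/3<\lambda^\star$,

$$
J(t)\le\|B_3^t\|^2+\tfrac12\sum_{l=0}^{t-1}\|B_3^l\|^2\,(2/3)^{t-1-l}=O\big((\lambda^\star)^t\big).
$$

*No memoryless law attains $\lambda^\star$.* Suppose that one does, with $R$ blocks $B_k$. By Lemma 1, $B_k^\dagger B_k=E_k$. The squared moduli of the eigenvalues of $B_3$ are at most the rate $\lambda^\star$, and their product is $\det E_3=(\lambda^\star)^3$. They are therefore all equal to $\lambda^\star$.

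By (F5), there is a state $\tau$ with $\sum_kB_k\tau B_k^\dagger=\lambda^\star\tau$. Its support is invariant under $B_3$. On that support, the two sides of $B_3\tau B_3^\dagger\le\lambda^\star\tau$ have the same positive determinant, so they are equal. Hence $B_1\tau=B_2\tau=0$, which forces $\tau=|\Phi^-\rangle\langle\Phi^-|$. Taking traces gives $\lambda^\star=2/3$, a contradiction.

Since the minimum over memoryless laws is attained, we conclude that $\lambda^\star<\lambda_{\rm ml}\le3/4$.

## VIII. Conclusions

The canonical QR factors determine both whether a subspace can be stabilized and how fast. Theorem 3 reduces an optimization over infinite trees of unitary controls to the finite-dimensional formula (5), with no rank or commutativity assumption on the measurement. Its proof constructs finite-state controllers that approach the optimum. Theorem 4 gives a memoryless design with an explicit rate bound, and the examples show that memory can be necessary for optimality.

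Formula (5) involves a nonconvex optimization, and we do not claim an efficient general method for evaluating it. We have bounded $\lambda_{\rm ml}$ but have not determined it in general. Imperfect detection, locality constraints on the controls, and protocols that give up invariance of the target remain outside this analysis.

## Appendix: Standard facts

**(F1)** If $X\le Y$ are Hermitian, then $\mu_i(X)\le\mu_i(Y)$ for all $i$. For a square matrix $B$, the matrices $BB^\dagger$ and $B^\dagger B$ have the same eigenvalues [18]. In particular, $f_\eta$, $\Delta_j$ and $\Delta_\theta$ are monotone on positive semidefinite matrices.

**(F2)** If $X\ge0$, then $\Delta_j(X)\le\mu_1(X)\cdots\mu_j(X)$, by Cauchy interlacing [18].

**(F3)** If a random variable $y$ takes values in an interval of length $\ell$, then $\ln\mathbb E\,e^{\eta y}\le\eta\,\mathbb Ey+\eta^2\ell^2/8$ (Hoeffding's lemma; see [15]).

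**(F4)** Every invertible $r\times r$ matrix $X$ can be written as $X=QHW^\dagger$, with $Q,W$ unitary and $H$ upper triangular with all diagonal entries equal to $|\det X|^{1/r}$. This is the geometric mean decomposition [19]. We apply it to $\bar E^{1/2}$.

**(F5)** The spectral radius of a positive linear map on matrices is an eigenvalue with a positive semidefinite eigenvector [20].
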